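# A short proof of the symbolic calculus for time-frequency localization operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero and Gröchenig expanded the product of two localization operators, one with a rough symbol, on all weighted modulation spaces $M^{p,q}_\mu$, $1\le p,q\le\infty$. They also gave a condition for the remainder to be compact. We give a short direct proof that uses only the textbook mapping properties of the short-time Fourier transform. It needs neither the calculus for smooth symbols nor any density or weak-\* argument, and it works under weaker hypotheses. The Fredholm theorem for localization operators follows in a few lines, with no differentiability assumption.

## 1. The theorem

### Notation

For $z=(x,\omega)\in\mathbb R^{2d}$ let $\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. Brackets are conjugate-linear in the second slot. The short-time Fourier transform, its adjoint, and the localization operator with symbol $a$ are
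$$
V_gf(z)=\langle f,\pi(z)g\rangle,\qquad V_h^*F=\int F(z)\,\pi(z)h\,dz,\qquad A_a^{g,h}f=V_h^*(a\,V_gf).
$$
Unmarked integrals are over $\mathbb R^{2d}$. Derivatives are distributional.

The letters $v,w,\nu$ denote positive, continuous, even, submultiplicative weights on $\mathbb R^{2d}$. Such weights are at least $1$ and grow at most exponentially. An example is $\rho(z)=1+|z|$. A positive measurable function $\mu$ belongs to $\mathcal M_\nu$ if $\mu(y+u)\lesssim\nu(u)\mu(y)$. If $m\in\mathcal M_v$ and $\mu\in\mathcal M_w$, then $1/m\in\mathcal M_v$ and $\mu m\in\mathcal M_{vw}$.

We write $\|F\|_{L^{p,q}_\mu}=\|F\mu\|_{L^{p,q}}$. The modulation space $M^{p,q}_\mu$ has norm $\|V_{g_0}f\|_{L^{p,q}_\mu}$, where $g_0(t)=2^{d/4}e^{-\pi|t|^2}$, and $M^1_\nu=M^{1,1}_\nu$. The space $L^0$ consists of the $F\in L^\infty$ with $\operatorname{ess\,sup}_{|y|\ge R}|F(y)|\to0$ as $R\to\infty$.

Let $X_jf(t)=t_jf(t)$ and $D_j=(2\pi i)^{-1}\partial_j$. Put $Z=(X_1,\dots,X_d,D_1,\dots,D_d)$ and $Z^\alpha=X^{\alpha'}D^{\alpha''}$ for $\alpha=(\alpha',\alpha'')\in\mathbb N_0^d\times\mathbb N_0^d$.

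Given windows $\varphi_1,\dots,\varphi_4$, symbols $a,b$ and $N\ge1$, define
$$
\Phi_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta(-1)^{|\beta|}\,\langle\varphi_3,Z^{\alpha-\beta}\varphi_4\rangle\,Z^\beta\varphi_1, \tag{1}
$$
$$
r(y,u)=b(y+u)-\sum_{|\alpha|<N}\partial^\alpha b(y)\frac{u^\alpha}{\alpha!}, \tag{2}
$$
$$
E_Nf=V_{\varphi_2}^*F_f,\qquad F_f(y)=a(y)\int r(y,z-y)\,V_{\varphi_3}f(z)\,\langle\pi(z)\varphi_4,\pi(y)\varphi_1\rangle\,dz. \tag{3}
$$
These are the windows and the remainder of [CG], except that (1) corrects a sign misprint (Remark 1 in §5).

### Statement

**Theorem.** Let $N\ge1$, $1\le p,q\le\infty$, $m\in\mathcal M_v$ and $\mu\in\mathcal M_w$. Assume
$$
\varphi_1,\varphi_4\in M^1_{vw\rho^{N-1}},\qquad \varphi_2,\varphi_3\in M^1_w,\qquad a\in L^\infty_{1/m},\qquad \partial^\alpha b\in L^\infty_m\ \ (|\alpha|<N).
$$

**(i)** $\Phi_\alpha\in M^1_{vw}$ for $|\alpha|<N$.

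**(ii)** The identity
$$
A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}=\sum_{|\alpha|<N}\frac{(-1)^{|\alpha|}}{\alpha!}A^{\Phi_\alpha,\varphi_2}_{a\,\partial^\alpha b}+E_N \tag{4}
$$
holds on $M^{p,q}_\mu$. The product on the left and every operator on the right are bounded on this space.

**(iii)** $E_N$ is compact on $M^{p,q}_\mu$ if $m\,r(\cdot,u)\in L^0$ for every $u$. In particular, it is compact if $m\,\partial^\alpha b\in L^0$ for all $|\alpha|=N$.

**(iv)** If $\int_0^1v(tu)\,dt\lesssim v(u)$, then, whenever the norms on the right are finite,
$$
\|E_N\|\lesssim\|a\|_{L^\infty_{1/m}}\Big(\sum_{|\alpha|=N}\frac{\|\partial^\alpha b\|_{L^\infty_m}}{\alpha!}\Big)\|\varphi_1\|_{M^1_{vw\rho^N}}\|\varphi_2\|_{M^1_w}\|\varphi_3\|_{M^1_w}\|\varphi_4\|_{M^1_{vw\rho^N}}.
$$

### Previous work

Product expansions for Gaussian windows appear in work of Ando–Morimoto [AM] and Lerner [L]. Cordero and Rodino [CR] obtained (4) for Schwartz windows and symbols in Shubin classes. I take from them the plan of expanding $b$ and computing moments of the short-time Fourier transform. That plan is also sketched formally in the introduction of [CG].

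Parts (i)–(iii) contain the main theorem of Cordero and Gröchenig [CG, Theorem 6.1], and (iv) is their estimate [CG, Theorem 5.1(i)]. The calculus is surveyed in [CGR]. I know of no other proof in this generality. Hagger's short proof of a related expansion [H] concerns the Fock space and two bounded differentiable symbols. The general compactness criterion of Stockdale and Waters [SW] is close in spirit to Step 4 below, but assumes $p,q<\infty$.

### What is new

The proof rests on the observation that the product is an integral of localization operators with *bounded* symbols:
$$
A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}=\int\langle\pi(u)\varphi_4,\varphi_1\rangle\;A^{\pi(u)\varphi_3,\;\varphi_2}_{a\,b(\cdot+u)}\,du .
$$
We use this in its scalar form (8), which holds directly for rough data. The resulting simplifications are as follows.

| Task | Proof in [CG] | Proof here |
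|---|---|---|
| Identity (4) | The main theorem of [CR], then density in four windows, then weak-\* approximation of both symbols | Substitute (2) into (8) |
| Windows | Hermite and Laguerre functions, a multi-index Leibniz estimate, and the formula from [CR] | One first-order identity, (5) |
| Boundedness of $E_N$ | A kernel estimate from the integral Taylor remainder, then Young's inequality | The triangle inequality in (2), then Minkowski's inequality |
| Compactness of $E_N$ | A second estimate $M^\infty_\mu\to M^1_\mu$, Banach–Alaoglu, and approximation of the top derivatives of $b$ | Cut off $a$ and reuse the same estimate |

The hypotheses for (i)–(iii) are also weaker than those of [CG]:

- The window weight $\langle x\rangle^N\langle\omega\rangle^N$ is lowered to $(1+|z|)^{N-1}$. For $\varphi_1$ this is optimal (Remark 2 in §5).
- The Gelfand–Raikov–Shilov condition and the condition $\int_0^1v(tu)\,dt\lesssim v(u)$ are dropped.
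- Part (ii) needs no derivatives of order $N$.

## 2. Standard facts

The space $M^1_\nu$ consists of the tempered distributions $g$ with $V_{g_0}g\in L^1_\nu$. It is contained in $L^2$. For $\mu\in\mathcal M_\nu$, the Banach space $M^{p,q}_\mu$ consists of the continuous conjugate-linear functionals $f$ on $M^1_\nu$ with $V_{g_0}f\in L^{p,q}_\mu$. It does not depend on the choice of $\nu$.

We use three facts from [G, Chapter 11 and §12.1]; see also [FG, §4] for general weights. Let $1\le p,q\le\infty$, $\mu\in\mathcal M_\nu$ and $g,h\in M^1_\nu$.

**(A)** The map $z\mapsto\pi(z)g$ is continuous into $M^1_\nu$, and $\|\pi(z)g\|_{M^1_\nu}\le\nu(z)\|g\|_{M^1_\nu}$. Moreover, $M^1_\nu\hookrightarrow M^{p,q}_\mu$ and $|\langle f,g\rangle|\lesssim\|f\|_{M^{p,q}_\mu}\|g\|_{M^1_\nu}$.

**(B)** We have
$$
\|V_gf\|_{L^{p,q}_\mu}\lesssim\|g\|_{M^1_\nu}\|f\|_{M^{p,q}_\mu},\qquad \|V_h^*F\|_{M^{p,q}_\mu}\lesssim\|h\|_{M^1_\nu}\|F\|_{L^{p,q}_\mu}.
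$$
Here $V_h^*F$ is defined by the absolutely convergent integrals $\langle V_h^*F,g\rangle=\int F(z)\langle\pi(z)h,g\rangle\,dz$.

**(C)** $V_h^*V_gf=\langle h,g\rangle f$ for $f\in M^{p,q}_\mu$.

No result proved in [CG] or [CR] is used.

## 3. Proof of the theorem

Put
$$
k(u)=\langle\pi(u)\varphi_4,\varphi_1\rangle=\overline{V_{\varphi_4}\varphi_1(u)}.
$$
By (B), $k\in L^1_{vw\rho^{N-1}}$.

### Step 1. The windows

The operator $Z_j$ is symmetric, and $Z_j\pi(z)=\pi(z)(Z_j+z_j)$. Hence
$$
z_jV_gf=V_g(Z_jf)-V_{Z_jg}f. \tag{5}
$$
This holds for $f\in\mathcal S'$ and $g\in\mathcal S$, and also when $f,g,Z_jf,Z_jg\in L^2$.

A Gaussian integral gives $|V_{g_0}(Z_jg_0)(z)|\le|z|e^{-\pi|z|^2/2}$, so $Z_jg_0\in M^1_\nu$ for every $\nu$. Thus (5) with $g=g_0$, together with (B), shows that $Z_j$ maps $M^1_{\nu\rho}$ into $M^1_\nu$. Consequently $Z^\beta\varphi_1,Z^\beta\varphi_4\in M^1_{vw}\subset L^2$ for $|\beta|<N$. This proves (i).

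Now iterate (5), first in the frequency variables and then in the time variables. For $|\alpha|<N$ we obtain
$$
u^\alpha V_{\varphi_4}\varphi_1(u)=\sum_{\beta\le\alpha}\binom\alpha\beta(-1)^{|\alpha-\beta|}\,V_{Z^{\alpha-\beta}\varphi_4}(Z^\beta\varphi_1)(u). \tag{6}
$$
Applying $V_{\varphi_3}^*$ and using (C) gives
$$
\int u^\alpha\,\overline{k(u)}\,\pi(u)\varphi_3\,du=(-1)^{|\alpha|}\Phi_\alpha. \tag{7}
$$
By (A), this integral converges absolutely in $M^1_w$.

### Step 2. The identity

By (B), the maps
$$
A_b^{\varphi_3,\varphi_4}:M^{p,q}_\mu\to M^{p,q}_{\mu m},\qquad A_a^{\varphi_1,\varphi_2}:M^{p,q}_{\mu m}\to M^{p,q}_\mu
$$
are bounded. Each $A^{\Phi_\alpha,\varphi_2}_{a\partial^\alpha b}$ is bounded on $M^{p,q}_\mu$ for the same reason, since $a\,\partial^\alpha b\in L^\infty$.

Fix $f\in M^{p,q}_\mu$. By definition,
$$
V_{\varphi_1}(A_b^{\varphi_3,\varphi_4}f)(y)=\int b(z)\,\langle f,\pi(z)\varphi_3\rangle\,\langle\pi(z)\varphi_4,\pi(y)\varphi_1\rangle\,dz.
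$$
Put $z=y+u$. The operator $\pi(y+u)$ is a unimodular multiple of $\pi(y)\pi(u)$, and this factor cancels between the two brackets. Since $\pi(y)$ is unitary,
$$
V_{\varphi_1}(A_b^{\varphi_3,\varphi_4}f)(y)=\int b(y+u)\,k(u)\,V_{\pi(u)\varphi_3}f(y)\,du. \tag{8}
$$
The same substitution in (3) gives
$$
F_f(y)=\int a(y)\,r(y,u)\,k(u)\,V_{\pi(u)\varphi_3}f(y)\,du. \tag{9}
$$

By (A), the map $g\mapsto V_gf(y)$ is a bounded conjugate-linear functional on $M^1_w$. Applied to (7), it yields
$$
\int u^\alpha\,k(u)\,V_{\pi(u)\varphi_3}f(y)\,du=(-1)^{|\alpha|}V_{\Phi_\alpha}f(y).
$$
This integral and (8) converge absolutely, and hence so does (9). Insert (2) into (8) and multiply by $a$:
$$
a\,V_{\varphi_1}(A_b^{\varphi_3,\varphi_4}f)=\sum_{|\alpha|<N}\frac{(-1)^{|\alpha|}}{\alpha!}\,a\,\partial^\alpha b\;V_{\Phi_\alpha}f+F_f .
$$
All terms other than $F_f$ lie in $L^{p,q}_\mu$, so $F_f$ does too. Applying $V_{\varphi_2}^*$ gives (4). In particular $E_N$ is bounded, which proves (ii).

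### Step 3. One estimate

For $R\ge0$ put
$$
T_Rf=V_{\varphi_2}^*(\mathbf 1_{\{|y|\ge R\}}F_f),\qquad \delta_R(u)=\operatorname*{ess\,sup}_{|y|\ge R}|a(y)r(y,u)|.
$$
Thus $T_0=E_N$. Since $m(y)\lesssim v(u)m(y+u)$, the triangle inequality in (2) gives
$$
\delta_R(u)\le\delta_0(u)\lesssim v(u)+\rho(u)^{N-1}.
$$
Therefore $\delta_0|k|w$ is integrable.

By (A) and (B),
$$
\|V_{\pi(u)\varphi_3}f\|_{L^{p,q}_\mu}\lesssim w(u)\|\varphi_3\|_{M^1_w}\|f\|_{M^{p,q}_\mu}.
$$
Minkowski's integral inequality in (9), followed by (B), now gives
$$
\|T_R\|\lesssim\|\varphi_2\|_{M^1_w}\|\varphi_3\|_{M^1_w}\int\delta_R(u)\,|k(u)|\,w(u)\,du, \tag{10}
$$
with a constant independent of $R$.

### Step 4. Compactness

Consider the operators of rank at most one
$$
Q(y,u)f=\langle f,\pi(y)\pi(u)\varphi_3\rangle\,\pi(y)\varphi_2
$$
on $M^{p,q}_\mu$. By (A), they depend continuously on $(y,u)$ in operator norm, and $\|Q(y,u)\|\lesssim w(y)^2w(u)$. Since $\delta_0|k|w$ is integrable, the Bochner integral
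$$
\int_{|y|<R}\int a(y)\,r(y,u)\,k(u)\,Q(y,u)\,du\,dy
$$
converges in the Banach space of compact operators on $M^{p,q}_\mu$. It equals $E_N-T_R$: apply it to $f$, pair with an element of $M^1_w$, and use (9). So $E_N-T_R$ is compact for every $R$.

Suppose that $m\,r(\cdot,u)\in L^0$ for every $u$. Since $|a|\lesssim m$, we have $\delta_R(u)\to0$ as $R\to\infty$. Dominated convergence in (10) gives $\|T_R\|\to0$. Hence $E_N$ is compact, which is the first assertion of (iii).

### Step 5. Taylor's formula

Suppose that $\partial^\alpha b\in L^\infty_m$ also for $|\alpha|=N$. For each $u$ and almost every $y$,
$$
r(y,u)=N\sum_{|\alpha|=N}\frac{u^\alpha}{\alpha!}\int_0^1(1-t)^{N-1}\,\partial^\alpha b(y+tu)\,dt.
$$
Indeed, after integration against a test function $\psi(y)$, this is Taylor's formula for $\psi(y-u)$. (This is the form in which [CG] writes the remainder.)

Put $B=m\sum_{|\alpha|=N}|\partial^\alpha b|/\alpha!$. Since $m(y)\lesssim v(tu)\,m(y+tu)$,
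$$
m(y)|r(y,u)|\lesssim|u|^N\int_0^1v(tu)\,B(y+tu)\,dt. \tag{11}
$$
If $B\in L^0$, then for fixed $u$ the right side belongs to $L^0$, because $|y+tu|\ge|y|-|u|$. This completes (iii).

Under the hypothesis of (iv), inequality (11) gives
$$
\delta_0(u)\lesssim\|a\|_{L^\infty_{1/m}}\|B\|_\infty\,v(u)\rho(u)^N.
$$
Insert this into (10) with $R=0$, and bound $\|k\|_{L^1_{vw\rho^N}}$ by (B). This proves (iv). ∎

## 4. The Fredholm property

**Corollary.** Let $1\le p,q\le\infty$, $m\in\mathcal M_v$ and $\mu\in\mathcal M_w$. Let $g,h\in M^1_{v^2w}$ with $\langle g,h\rangle\ne0$. Suppose that $a$ is measurable, $|a|\asymp1/m$, and
$$
\frac{a(\cdot+u)}{a}-1\in L^0\qquad\text{for every }u. \tag{12}
$$
Then $A_a^{g,h}:M^{p,q}_\mu\to M^{p,q}_{\mu m}$ and $A_{1/a}^{h,g}:M^{p,q}_{\mu m}\to M^{p,q}_\mu$ are Fredholm.

*Proof.* Both operators are bounded by (B). Apply the theorem with $N=1$ to $A_{1/a}^{h,g}A_a^{g,h}$. Here $\Phi_0=\langle g,h\rangle h$, so by (C) the main term is $|\langle g,h\rangle|^2I$. The remainder is compact by (iii), because
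$$
m(y)|r(y,u)|\asymp|a(y+u)/a(y)-1|.
$$
Condition (12) also holds for $1/a$: use it with $-u$ and translate by $u$. So the same argument applies with $(a,m,\mu,w,g,h)$ replaced by $(1/a,1/m,\mu m,vw,h,g)$. It shows that $A_a^{g,h}A_{1/a}^{h,g}-|\langle g,h\rangle|^2I$ is compact on $M^{p,q}_{\mu m}$. Both operators are thus invertible modulo compact operators, hence Fredholm. ∎

This contains [CG, Theorem 7.1 and Corollary 7.2]. Those results use a smaller window class and assume that, outside a compact set, $m\nabla a$ is bounded and vanishes at infinity. That assumption implies (12). The quotient in (12) is bounded because $m$ is moderate, and it tends to $1$ by (11) with $N=1$ and $b=a$, applied for large $|y|$.

Condition (12) is a weighted analogue of the slow variation used by Berger and Coburn [BC] for Toeplitz operators on the Fock space.

## 5. Two remarks

**Remark 1 (the sign in $\Phi_\alpha$).** In terms of ordinary derivatives, (1) reads
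$$
\Phi_\alpha=\frac1{(-2\pi i)^{|\alpha''|}}\sum_{\beta\le\alpha}\binom\alpha\beta(-1)^{|\beta'|}\,\langle\varphi_3,X^{\alpha'-\beta'}\partial^{\alpha''-\beta''}\varphi_4\rangle\,X^{\beta'}\partial^{\beta''}\varphi_1 .
$$
The arXiv version of [CG] prints $2\pi i$ in place of $-2\pi i$. This does not affect the case $N=1$ or any mapping property, but the correction is needed for (4).

To see this, take $d=1$, $N=2$, all windows equal to $g_0$, $m=1/\rho$, $b(x,\omega)=\omega$ and $a\in C_c$. Then $r=0$, and (4) becomes
$$
A_a^{g_0,g_0}A_\omega^{g_0,g_0}=A_{a\omega}^{g_0,g_0}+A_a^{Dg_0,g_0}.
$$
The printed constant reverses the sign of the last term. That term is nonzero when $a\ge0$ is nonzero and supported near the origin. Indeed,
$$
\langle A_a^{Dg_0,g_0}Dg_0,g_0\rangle=\int a\;V_{Dg_0}(Dg_0)\,\overline{V_{g_0}g_0},
$$
and the continuous function multiplying $a$ equals $\|Dg_0\|_2^2>0$ at the origin.

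**Remark 2 (the hypothesis on $\varphi_1$ is necessary for (i)).** Let $\varphi_3,\varphi_4$ be as in the theorem, with $\langle\varphi_3,\varphi_4\rangle\ne0$, and suppose that (i) holds for some $\varphi_1\in L^2$. The system (1) is triangular, so $Z^\alpha\varphi_1\in M^1_{vw}$ for all $|\alpha|<N$. Formula (6) with $g_0$ in place of $\varphi_4$, together with (B), then gives $u^\alpha V_{g_0}\varphi_1\in L^1_{vw}$ for these $\alpha$. Hence $\varphi_1\in M^1_{vw\rho^{N-1}}$.
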